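\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Gal}{Gal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Rational curves via fiberwise multiplication]{Rational curves on fibered manifolds \\ via fiberwise multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Diverio, Fontanari and Martinelli: an elliptically fibered projective manifold with finite fundamental group and relatively trivial canonical bundle contains a rational curve. If it did not, multiplication along the fibers would make the manifold a non-trivial covering space of itself. The same idea applies to fibrations in abelian varieties over any base, and produces a divisor covered by rational curves.
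\end{abstract}


\maketitle

\section{Introduction}

The main purpose of this note is to give a short and elementary proof of the following theorem of Diverio, Fontanari and Martinelli.

\begin{theorem}[{\cite[Theorem 1.1]{DFM19}}]\label{thm:main}
Let $f\colon X\to B$ be a morphism from a projective manifold to a projective variety, with one-dimensional general fiber. If $\pi_1(X)$ is finite and $K_X\simeq f^*L$ for some line bundle $L$ on $B$, then $X$ contains a rational curve.
\end{theorem}

The motivation comes from \emph{Calabi--Yau manifolds}, that is, projective manifolds with $K_X\simeq\mathcal O_X$ and $\pi_1(X)$ finite. All of them are expected to contain rational curves. Taking $L$ trivial confirms this in the elliptic case, which for threefolds goes back to Oguiso \cite{Ogu93}.

\begin{corollary}[\cite{DFM19}]
Every Calabi--Yau manifold fibered in curves of genus one contains a rational curve.
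\end{corollary}

The proof in \cite{DFM19} is a study of the degenerate fibers. Kawamata's theorem on exceptional loci \cite{Kaw91} reduces it to the equidimensional case, and the degeneration of the Leray spectral sequence shows that the discriminant contains a divisor. One then cuts down to an elliptic surface, excludes multiple fibers by the canonical bundle formula, and concludes by Kodaira's classification. Anella \cite{Ane18a,Ane18b} extended the theorem to log terminal varieties with vanishing augmented irregularity, and obtained a uniruled divisor. His proofs also use Kawamata's theorem and Kodaira's classification, together with structure theorems for isotrivial fibrations. Related results on manifolds covered by elliptic curves are due to Lazi\'c and Peternell \cite[Section 6]{LP18}.

The proof given here uses none of these tools, and never examines a degenerate fiber. Multiplication on the generic fiber defines a rational self-map of $X$ of degree greater than one. If $X$ has no rational curves, this map is a morphism. The hypothesis on $K_X$ then makes it unramified, which is impossible when $\pi_1(X)$ is finite.

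Each ingredient is well known. For fiberwise multiplication, see Bogomolov--Tschinkel \cite[Section 3]{BT00} in the case of elliptic $K3$ surfaces, and Amerik--Cantat \cite[Section 4.1]{AC25} for abelian fibrations. Voisin \cite[Section 2]{Voi04} used similar correspondences to study intrinsic pseudo-volume forms on Calabi--Yau manifolds. The extension of rational maps in the absence of rational curves goes back to Abhyankar \cite{Abh56}, and is reproved in the Appendix. The Jacobian argument is the usual proof that a surjective endomorphism of a manifold with trivial canonical bundle is \'etale. What is new, as far as we know, is the observation that these facts suffice for Theorem \ref{thm:main}.

Our second purpose is to show that the method does not depend on the dimension of the fibers. If one allows Hironaka's theorem, it also gives a stronger conclusion.

\begin{theorem}\label{thm:abelian}
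Let $X$ be a projective manifold with $\pi_1(X)$ finite, and let $f\colon X\to B$ be a fibration whose general fiber is an abelian variety of positive dimension. Suppose that $K_X^{\otimes\ell}\simeq f^*L$ for some $\ell\ge1$ and some line bundle $L$ on $B$. Then $X$ contains a prime divisor covered by rational curves which are contracted by $f$.
\end{theorem}

For one-dimensional fibers this is contained in \cite{Ane18b}. The divisor is found in the branch locus of the multiplication map. For rational maps between manifolds with trivial canonical bundle, the uniruledness of the branch divisor is known, see the introduction of \cite{Ver25}, and we use the same comparison of ramification and exceptional divisors.

\begin{corollary}\label{cor:abelian}
Every Calabi--Yau manifold fibered in abelian varieties of positive dimension contains a uniruled divisor.
\end{corollary}

\begin{remark}
When the base is a curve, Corollary \ref{cor:abelian} implies the second existence theorem of \cite{DFM19}. Our curves lie in the fibers, so they do not provide rational multi-sections. We do not treat the singular varieties considered by Anella.
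\end{remark}

\subsection{Notation and conventions}

Varieties are irreducible and, unless another field is specified, complex. A \emph{rational curve} is the image of a non-constant morphism from $\mathbb P^1$. A variety is \emph{covered} by curves of a given kind if it contains such a curve through its general point. A \emph{fibration} is a morphism $f\colon X\to B$ of projective varieties with $f_*\mathcal O_X=\mathcal O_B$. If $X$ is smooth, the generic fiber of a fibration is smooth, projective and geometrically connected over $\mathbb C(B)$, and its function field is $\mathbb C(X)$.

For a dominant morphism $q\colon W\to X$ between manifolds of the same dimension, $\Jac(q)$ denotes the Jacobian determinant. It is a non-zero section of $K_W\otimes q^*K_X^{-1}$, and it vanishes exactly where $q$ is not a local biholomorphism.

\section{Proof of Theorem \ref{thm:main}}

We deduce the theorem from the following criterion.

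\begin{proposition}\label{prop:core}
Let $X$ be a projective manifold with $\pi_1(X)$ finite, and let $f\colon X\to B$ be a morphism to a projective variety such that $K_X\simeq f^*L$ for some line bundle $L$. If there is a dominant rational map $\mu\colon X\dashrightarrow X$ with $f\circ\mu=f$ and $\deg\mu>1$, then $X$ contains a rational curve.
\end{proposition}

Granting this for a moment, we only have to write down $\mu$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
After taking the Stein factorization and pulling back $L$, we may assume that $f$ is a fibration. Let $E$ be its generic fiber, a smooth curve over $k=\mathbb C(B)$. By adjunction $K_E\simeq K_X|_E\simeq f^*L|_E$ is trivial, so $E$ has genus one.

Let $H$ be a hyperplane section of $E$ defined over $k$. Let $h_1,\dots,h_d$ be its points over $\bar k$, repeated according to multiplicity, so that $d\ge 1$. Choose an origin on $E_{\bar k}$ and use the group law to define a morphism
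\begin{equation}\label{eq:mu}
\mu\colon E_{\bar k}\to E_{\bar k},\qquad \mu(x)=(d+1)x-(h_1+\dots+h_d).
\end{equation}
This is multiplication by $d+1$ followed by a translation, so it has degree $(d+1)^2>1$. Moreover, $\mu(x)$ is the unique point linearly equivalent to the degree one divisor $(d+1)[x]-H$. This description does not involve the origin, and $H$ is defined over $k$. Hence $\mu$ commutes with $\Gal(\bar k/k)$, and so it is defined over $k$.

Since $k(E)=\mathbb C(X)$, we can regard $\mu$ as a dominant rational map $X\dashrightarrow X$ of degree $(d+1)^2$ with $f\circ\mu=f$. Now apply Proposition \ref{prop:core}.
\end{proof}

The proof of the criterion uses one textbook fact, whose proof is in the Appendix.

\begin{lemma}[Abhyankar]\label{lem:ext}
A rational map from a smooth variety to a projective variety without rational curves is a morphism.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:core}]
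Suppose that $X$ has no rational curves. Then $\mu$ is a morphism by Lemma \ref{lem:ext}, and $f\circ\mu=f$ holds everywhere. Therefore
$$
\mu^*K_X\simeq\mu^*f^*L\simeq f^*L\simeq K_X .
$$
Thus $\Jac(\mu)$ is a non-zero section of a trivial line bundle on a compact connected manifold, and so it vanishes nowhere. It follows that $\mu\colon X\to X$ is an unramified covering. Hence $\mu_*$ embeds $\pi_1(X)$ into itself as a subgroup of index $\deg\mu>1$, which is impossible for a finite group.
\end{proof}

\section{Proof of Theorem \ref{thm:abelian}}

We first check that formula \eqref{eq:mu} makes sense for fibers of any dimension.

\begin{lemma}\label{lem:mult}
Let $X$ be a projective manifold and $f\colon X\to B$ a fibration whose general fiber is an abelian variety of dimension $g>0$. Then there are dominant rational maps $\mu\colon X\dashrightarrow X$ of arbitrarily large degree with $f\circ\mu=f$.
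\end{lemma}

\begin{proof}
Let $F$ be the generic fiber, defined over $k=\mathbb C(B)$, and let $X^0\to B^0$ be the restriction of $f$ to a dense open set over which it is smooth. By \cite[Theorem 6.14]{MFK94}, a smooth projective family with a section over a connected noetherian base is an abelian scheme, with that section as origin, as soon as one geometric fiber is an abelian variety. Apply this to $X^0\times_{B^0}X^0\to X^0$ with the diagonal section. We find that $F_{\bar k}$ is an abelian variety, for any choice of origin.

Let $\{h_1,\dots,h_d\}$ be a Galois orbit in $F(\bar k)$, and define $\mu\colon F_{\bar k}\to F_{\bar k}$ by the formula in \eqref{eq:mu}. The group laws attached to two origins differ by a translation, and the coefficients in the formula add up to one. So $\mu$ does not depend on the origin. A Galois conjugate of $\mu$ is given by the same formula, with another origin and with the $h_i$ permuted, and therefore equals $\mu$. Thus $\mu$ is defined over $k$, and gives a rational self-map of $X$ over $B$ of degree $(d+1)^{2g}>1$. Its iterates have arbitrarily large degree.
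\end{proof}

Instead of extending $\mu$, we now resolve it and look at its branch locus.

\begin{proof}[Proof of Theorem \ref{thm:abelian}]
Choose $\mu$ as in Lemma \ref{lem:mult} with $\deg\mu>|\pi_1(X)|$. By Hironaka's elimination of indeterminacies \cite{Hir64}, there is a composition $p\colon W\to X$ of blow-ups along smooth centers of codimension at least two such that $q=\mu\circ p\colon W\to X$ is a morphism. Let $\Sigma\subset W$ be the exceptional divisor of $p$.

Since $f\circ q=f\circ p$, we have $q^*K_X^{\otimes\ell}\simeq p^*K_X^{\otimes\ell}$. Hence $\Jac(q)^{\ell}$ and $\Jac(p)^{\ell}$ are non-zero sections of the same line bundle. Their quotient is a regular function on $W\setminus\Sigma\simeq X\setminus p(\Sigma)$. As $p(\Sigma)$ has codimension at least two, this function extends to $X$, so it is a non-zero constant. Thus $q$ is a local biholomorphism outside $\Sigma$.

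Put $U=X\setminus q(\Sigma)$. The map $q^{-1}(U)\to U$ is a proper local biholomorphism with connected source, hence a connected covering of degree $\deg\mu$. If $q(\Sigma)$ were empty or of codimension at least two, we would have $\pi_1(U)\simeq\pi_1(X)$ and so $\deg\mu\le|\pi_1(X)|$, contrary to our choice. Therefore some component $\Sigma_0$ of $\Sigma$ is mapped by $q$, generically finitely, onto a prime divisor $D\subset X$.

Now $\Sigma_0$ is the strict transform of the exceptional projective bundle of one of the blow-ups. The lines in the fibers of this bundle show that $\Sigma_0$ is covered by rational curves contracted by $p$. Since $q|_{\Sigma_0}$ is generically finite, it does not contract such a curve through a general point. Their images under $q$ are thus rational curves covering $D$, and they are contracted by $f$ because $f\circ q=f\circ p$.
\end{proof}

Corollary \ref{cor:abelian} is the case $\ell=1$, $L=\mathcal O_B$.

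\section{Appendix: Abhyankar's extension lemma}

To make the proof of Theorem \ref{thm:main} self-contained, we include a proof of the classical Lemma \ref{lem:ext} (see \cite{Abh56} and \cite[Section 1.1]{KM98}). It does not need Hironaka's theorem, only blow-ups of points on a surface.

\begin{proof}[Proof of Lemma \ref{lem:ext}]
Let $\varphi\colon X\dashrightarrow Y$ be the map, $U\subset X$ its domain, and $\Gamma\subset X\times Y$ the closure of its graph. The projection $\Gamma\to X$ is proper and birational, and $X$ is normal. So it is an isomorphism provided that it is injective.

Let $(x,y_1),(x,y_2)\in\Gamma$. For $i=1,2$, normalize a curve in $\Gamma$ which passes through $(x,y_i)$ and meets the graph of $\varphi|_U$. This gives holomorphic arcs $\gamma_i\colon(\mathbb C,0)\to(X,x)$ such that $\gamma_i(t)\in U$ for small $t\neq0$, and $\varphi(\gamma_i(t))\to y_i$ as $t\to0$. In local coordinates centered at $x$, set
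$$
\psi(s,t)=\varphi\bigl(\gamma_1(s)+\gamma_2(t)\bigr).
$$
This is a meromorphic map from a small neighborhood of $0\in\mathbb C^2$ to $Y$. By elimination of indeterminacies on surfaces, it becomes a holomorphic map $\tilde\psi$ after finitely many blow-ups of points over $0$. The fiber $T$ over $0$ is a point or a connected union of copies of $\mathbb P^1$. Since $Y$ has no rational curves, $\tilde\psi$ is constant on $T$. But the strict transforms of the two axes meet $T$ at points where $\tilde\psi$ takes the values $y_1$ and $y_2$. Hence $y_1=y_2$.
\end{proof}

\end{document}
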